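\documentclass[reqno,12pt,centertags]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\rmd}{{\mathrm{d}}}
\newcommand{\iop}{{\mathbf i}}
\DeclareMathOperator{\imaginary}{Im}
\renewcommand{\Im}{\imaginary}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[An Elementary Proof of Periodic Dispersion]{An Elementary Proof of Optimal Dispersion for Discrete Periodic Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Damanik, Fillman, and Young that the unitary group of a periodic Schr\"odinger operator on $\bbZ$ decays like $|t|^{-1/3}$ as a map from $\ell^1$ to $\ell^\infty$. The required nondegeneracy of the band functions is obtained by applying the law of cosines to the Wronskian of two Bloch waves, with no use of Herglotz functions or potential theory.
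\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $V:\bbZ\to\bbR$ have period $p$, and let $H$ be the bounded self-adjoint operator on $\ell^2(\bbZ)$ defined by
\begin{equation}\label{eq:H}
[H\psi]_n=\psi_{n-1}+\psi_{n+1}+V_n\psi_n .
\end{equation}
The same formula defines $H\psi$ for an arbitrary sequence $\psi$. Our subject is the rate at which the peak of a wave packet $e^{-\iop tH}\psi$ decays.

When $V=0$, the norm of $e^{-\iop tH}:\ell^1\to\ell^\infty$ is $O(|t|^{-1/3})$; see \cite{SK}. Mi and Zhao obtained the same rate in period two \cite{MZ20}, and the exponent $\min\{\frac13,\frac1{p+1}\}$ in period $p$ \cite{MZ22}. Damanik, Fillman, and Young \cite{DFY} then reached the exponent $\frac13$ for every period. By Floquet theory and the van der Corput lemma, the problem comes down to showing that the second and third derivatives of a band function $E(k)$ have no common zero. In the work of Sagiv, Kassem, and Weinstein on the half-line \cite{SKW}, this property appears as a hypothesis.

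We know of two proofs of the property. The one in \cite{DFY} inverts the band functions by means of the Marchenko--Ostrovski mapping, computes the Herglotz representation of that mapping by Stieltjes inversion, continues it through the bands, and treats the edges of open gaps separately. Recently, Black, Damanik, Fillman, and Young \cite{BDFY} proved the quantitative statement $|E'''|\geq|E'|$. They identify the density of states with the equilibrium measure of the spectrum, and compare the Green's function of the spectrum with that of an interval using the maximum principle and the Hopf lemma.

\subsection{Results}
We give an elementary proof of the main theorem of \cite{DFY}. As usual, $\langle t\rangle=(1+t^2)^{1/2}$.

\begin{theorem}\label{thm:main}
For each periodic $V:\bbZ\to\bbR$ there exists $M>0$ with
\begin{equation}\label{eq:main}
\|e^{-\iop tH}\psi\|_\infty\leq M\langle t\rangle^{-1/3}\|\psi\|_1,
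\qquad t\in\bbR,\ \psi\in\ell^1(\bbZ).
\end{equation}
\end{theorem}

The Wronskian of two Bloch waves, with quasimomenta $k$ and $\ell$, traces out a polygonal path in $\bbC$ that turns about the origin by $p(k-\ell)$ in each period. Comparing its side lengths with the area it sweeps out gives, for nearby $k>\ell$ at which $E'\neq0$,
\[
|E'(k)+E'(\ell)|\tan\frac{k-\ell}{2}\leq|E(k)-E(\ell)| .
\]
Taylor's formula turns this into $E'E'''\leq-(E')^2$, and nondegeneracy follows.

\begin{remark}\mbox{\,}
\begin{enumerate}
\item The argument uses neither the discriminant nor the structure of the spectrum, and it does not distinguish open gaps from closed ones. It quotes only Rellich's theorem for Hermitian matrices and the van der Corput lemma, both stated in the appendix.
\medskip
\item The inequality $E'E'''\leq-(E')^2$ is due to \cite[Theorem~2.1 and Lemma~4.2]{BDFY}; our contribution is the proof in Section~\ref{sec:wronskian}. We do not recover the version for arbitrary finite-gap sets that is also proved in \cite{BDFY}. Section~\ref{sec:dispersion} is the standard reduction used in \cite{MZ22,DFY}, shortened by working with analytic rather than ordered eigenvalues.
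\medskip
\item The Wronskian identities \eqref{eq:green} and \eqref{eq:current} below are classical; see \cite{Teschl} for background. The idea of estimating the density of states by averaging site-by-site identities for solutions goes back at least to Deift and Simon \cite{DS}, who obtained a first-derivative inequality in the ergodic setting.
\medskip
\item Periodic Jacobi matrices, with off-diagonal entries $a_n>0$, are covered by the same proof. One inserts the factor $a_n$ on the right-hand sides of \eqref{eq:W} and \eqref{eq:current}; the identities \eqref{eq:green} and \eqref{eq:area} are then unchanged.
\end{enumerate}
\end{remark}

Section~\ref{sec:wronskian} establishes the nondegeneracy of the band functions, and Section~\ref{sec:dispersion} derives Theorem~\ref{thm:main} from it.

\section{Analysis of the Wronskian}\label{sec:wronskian}

Equip the $p$-dimensional space of $p$-periodic sequences with the inner product $\frac1p\sum_{n=1}^p\varphi_n\overline{\chi_n}$. For $k\in\bbR$, the operator
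\[
[H(k)\varphi]_n=e^{-\iop k}\varphi_{n-1}+e^{\iop k}\varphi_{n+1}+V_n\varphi_n
\]
is Hermitian on this space. By Rellich's theorem (Lemma~\ref{lem:rellich}), it has eigenvalues $E_1(k),\dots,E_p(k)$ and a corresponding orthonormal eigenbasis $\varphi_1(k),\dots,\varphi_p(k)$, all real-analytic on $\bbR$. The $E_j$ are not ordered and may cross. The \emph{Bloch waves} $u_{j,n}(k)=e^{\iop kn}\varphi_{j,n}(k)$ satisfy, with the index $j$ fixed and suppressed for the rest of this section,
\begin{equation}\label{eq:bloch}
Hu(k)=E(k)u(k),\qquad u_{n+p}(k)=e^{\iop pk}u_n(k),\qquad \frac1p\sum_{n=1}^p|u_n(k)|^2=1 .
\end{equation}

Given $k,\ell\in\bbR$, put $D=E(k)-E(\ell)$ and
\begin{equation}\label{eq:W}
W_n=u_{n+1}(k)\overline{u_n(\ell)}-u_n(k)\overline{u_{n+1}(\ell)} .
\end{equation}
The first two relations in \eqref{eq:bloch} give
\begin{equation}\label{eq:green}
W_n-W_{n-1}=D\,u_n(k)\overline{u_n(\ell)},\qquad W_{n+p}=e^{\iop p(k-\ell)}W_n .
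\end{equation}
Summing over a period, we get $(e^{\iop p(k-\ell)}-1)W_n=D\sum_{m=n+1}^{n+p}u_m(k)\overline{u_m(\ell)}$. Dividing by $p(k-\ell)$ and letting $\ell\to k$ yields the formula for the group velocity:
\begin{equation}\label{eq:current}
E'(k)=-2\Im\big(u_{n+1}(k)\overline{u_n(k)}\big),\qquad n\in\bbZ .
\end{equation}

\begin{lemma}\label{lem:twopoint}
If $0<k-\ell<\pi/p$ and $E'$ has no zero in $[\ell,k]$, then
\begin{equation}\label{eq:twopoint}
|E'(k)+E'(\ell)|\tan\frac{k-\ell}{2}\leq|E(k)-E(\ell)| .
\end{equation}
\end{lemma}

\begin{proof}
The numbers $D$, $E'(k)$, and $E'(\ell)$ are nonzero and have the same sign. Write
\[
a=|E'(k)|,\qquad b=|E'(\ell)|,\qquad x_n=|u_n(k)|^2,\qquad y_n=|u_n(\ell)|^2,
\]
and note that $x_n,y_n>0$ by \eqref{eq:current}. Using \eqref{eq:green}, \eqref{eq:W}, and \eqref{eq:current} in turn,
\begin{equation}\label{eq:area}
\begin{split}
2\Im\big(W_n\overline{W_{n-1}}\big)
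&=-2D\Im\big(W_n\overline{u_n(k)}u_n(\ell)\big)\\
&=D\big(E'(k)y_n+E'(\ell)x_n\big)=|D|(ay_n+bx_n)>0 .
\end{split}
\end{equation}
Hence the $W_n$ are nonzero, and the angle $\alpha_n=\arg(W_n/W_{n-1})$ may be taken in $(0,\pi)$. By \eqref{eq:green}, the positive number $\alpha_1+\dots+\alpha_p$ is congruent to $p(k-\ell)$ modulo $2\pi$, so it is at least $p(k-\ell)$.

Now apply the law of cosines to the triangle $0,W_{n-1},W_n$. Since $1-\cos\alpha=\sin\alpha\tan\frac\alpha2$,
\begin{align*}
D^2x_ny_n=|W_n-W_{n-1}|^2
&\geq2|W_n||W_{n-1}|(1-\cos\alpha_n)\\
&=2\Im\big(W_n\overline{W_{n-1}}\big)\tan\frac{\alpha_n}{2}.
\end{align*}
Together with \eqref{eq:area}, this gives
\[
\tan\frac{\alpha_n}{2}\leq|D|\,\frac{x_ny_n}{ay_n+bx_n}\leq|D|\,\frac{ax_n+by_n}{(a+b)^2},
\]
where the last step holds because $(ax+by)(ay+bx)-(a+b)^2xy=ab(x-y)^2$. Both $x_n$ and $y_n$ have mean $1$ over a period, and $\tan$ is increasing and convex on $(0,\pi/2)$. Therefore
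\[
\tan\frac{k-\ell}{2}\leq\tan\bigg(\frac1p\sum_{n=1}^p\frac{\alpha_n}{2}\bigg)\leq\frac1p\sum_{n=1}^p\tan\frac{\alpha_n}{2}\leq\frac{|D|}{a+b}. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:nondeg}
We have $E'E'''\leq-(E')^2$ on $\bbR$, and $E''$ and $E'''$ have no common zero.
\end{corollary}

\begin{proof}
The inequality is trivial where $E'$ vanishes, so let $E'(k)\neq0$. For small $h>0$, Lemma~\ref{lem:twopoint} at the points $k\pm h$ says that
\[
\big(E'(k+h)+E'(k-h)\big)\tan h-\big(E(k+h)-E(k-h)\big)
\]
has nonpositive product with $E'(k)$. By Taylor's formula, the displayed expression equals $\frac23\big(E'''(k)+E'(k)\big)h^3+O(h^5)$. This proves the inequality, and shows that $E'''\neq0$ wherever $E'\neq0$.

It remains to see that the zeros of $E'$ are simple. First, $E$ is not constant. Otherwise the sequences $u(k)$, $0\leq k<2\pi/p$, would all solve the same second-order recurrence, although they are linearly independent, being eigenvectors of the shift by $p$ with distinct eigenvalues. So a zero $k_0$ of the analytic function $E'$ has finite order $r$, say $E'(k)\sim c(k-k_0)^r$ with $c\neq0$. If $r\geq2$, then $E'(k)E'''(k)\sim r(r-1)c^2(k-k_0)^{2r-2}$ is positive for $k\neq k_0$ close to $k_0$, contrary to the inequality just proved.
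\end{proof}

\begin{remark}
Lemma~\ref{lem:twopoint} is a form of the classical isoperimetric inequality $4N\tan(\pi/N)A\leq L^2$ for $N$-gons. Indeed, if $k-\ell=2\pi/N$ with $N$ a multiple of $p$, then $W_1,\dots,W_N$ form a closed polygon. Its perimeter is $L\leq N|D|$ by \eqref{eq:green} and the Cauchy--Schwarz inequality, and its signed area is $A=\frac N4|D|(a+b)$ by \eqref{eq:area}. For $V=0$ and $p=1$, the polygon is regular and \eqref{eq:twopoint} is an equality.
\end{remark}

\section{Dispersion at the Free Rate}\label{sec:dispersion}

We start from the Bloch expansion of the propagator. Let $\delta_m$, $m\in\bbZ$, be the standard basis of $\ell^2(\bbZ)$.

\begin{lemma}\label{lem:kernel}
For all $n,m\in\bbZ$ and $t\in\bbR$,
\begin{equation}\label{eq:kernel}
[e^{-\iop tH}\delta_m]_n=\frac1{2\pi}\sum_{j=1}^p\int_0^{2\pi/p}e^{\iop((n-m)k-tE_j(k))}\varphi_{j,n}(k)\overline{\varphi_{j,m}(k)}\,\rmd k .
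\end{equation}
\end{lemma}

\begin{proof}
As the $\varphi_j(k)$ form an orthonormal basis, $\sum_j\varphi_{j,n}(k)\overline{\varphi_{j,m}(k)}$ equals $p$ when $p$ divides $n-m$, and vanishes otherwise. Consequently
\[
[\delta_m]_n=\frac1{2\pi}\sum_{j=1}^p\int_0^{2\pi/p}u_{j,n}(k)\overline{u_{j,m}(k)}\,\rmd k .
\]
Applying the finite-difference operator $H^r$ in the variable $n$ multiplies the $j$th integrand by $E_j(k)^r$. The $E_j$ are bounded on $[0,2\pi/p]$, so we may sum the exponential series under the integral sign, which gives \eqref{eq:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that $|[e^{-\iop tH}\delta_m]_n|\leq M\langle t\rangle^{-1/3}$ uniformly in $n$ and $m$. The left side is at most $1$ by unitarity, so we may assume $|t|\geq1$.

Fix $j$. By Corollary~\ref{cor:nondeg} and compactness, there are a constant $c\in(0,1]$ and a partition of $[0,2\pi/p]$ into finitely many intervals such that, on each of them, either $|E_j''|\geq c$ throughout or $|E_j'''|\geq c$ throughout. On each interval, then, the second or the third derivative of the phase $(n-m)k-tE_j(k)$ has modulus at least $c|t|$, whatever $n$ and $m$ may be. The amplitudes $\varphi_{j,n}\overline{\varphi_{j,m}}$ are smooth, and by periodicity there are at most $p^2$ of them. By the van der Corput lemma (Lemma~\ref{lem:vdC}), each interval therefore contributes to \eqref{eq:kernel} at most
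\[
C\max\big\{(c|t|)^{-1/2},(c|t|)^{-1/3}\big\}\leq Cc^{-1/2}|t|^{-1/3},
\]
with $C$ independent of $n$, $m$, and $t$. Summing over the intervals and over $j$ proves \eqref{eq:main}.
\end{proof}

\appendix
\section{Rellich's Theorem and the van der Corput Lemma}

These are the two textbook results used above. The first can be found in \cite[Chapter~II, \S\S6.1--6.2]{Kato}, and the second in \cite[Chapter~VIII, \S1.2]{Stein}.

\begin{lemma}[Rellich]\label{lem:rellich}
Let $A(k)$ be a $p\times p$ matrix whose entries are entire functions of $k$, and which is Hermitian for real $k$. There are real-analytic maps $E_j:\bbR\to\bbR$ and $\varphi_j:\bbR\to\bbC^p$, $1\leq j\leq p$, such that for every $k\in\bbR$ the vectors $\varphi_j(k)$ are orthonormal and $A(k)\varphi_j(k)=E_j(k)\varphi_j(k)$.
\end{lemma}

\begin{lemma}[van der Corput]\label{lem:vdC}
Let $r\geq2$, and let $\phi:I\to\bbR$ and $g:I\to\bbC$ be smooth on a compact interval $I$. If $|\phi^{(r)}|\geq\lambda>0$ on $I$, then
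\[
\bigg|\int_Ie^{\iop\phi(k)}g(k)\,\rmd k\bigg|\leq C_r\lambda^{-1/r}\bigg(\max_I|g|+\int_I|g'(k)|\,\rmd k\bigg),
\]
where $C_r$ depends only on $r$.
\end{lemma}

\end{document}
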